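\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Mean}{\mathbb M}
\newcommand{\Ret}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\AP}{AP}
\DeclareMathOperator{\Occ}{Occ}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\sloppy

\title{Which Words Are Abelian-Square-Rich?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite word is \emph{abelian-square-rich} if its factors of length $n$ contain $\Omega(n^2)$ distinct abelian squares on average, and \emph{uniformly} so if each of them does. Fici, Mignosi and Shallit established the uniform property for the Thue-Morse word and for Sturmian words whose angle has bounded partial quotients. We prove that every Sturmian word is abelian-square-rich, with the optimal asymptotic constant $1/24$. We also characterize uniform richness for arbitrary infinite words; under bounded abelian complexity it is equivalent to bounded exponent. An aperiodic linearly recurrent word is abelian-square-rich if and only if its letter counts have bounded variance, and an aperiodic fixed point of a primitive substitution is abelian-square-rich if and only if its abelian complexity is bounded. Finally, we disprove the conjecture that a word of length $n$ has $O(n\sqrt n)$ inequivalent abelian squares: the maximum is $n^{\gamma+o(1)}$, where $\gamma>1.77898$ is the Katz--Tao sum-difference exponent.
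\end{abstract}

\maketitle

\section{Introduction}

Counting repetitions is a classical theme of combinatorics on words. For ordinary squares the answer is linear: Brlek and Li \cite{BL} confirmed that a nonempty word has fewer distinct squares than its length. The situation changes for \emph{abelian squares}, in which the second half need only be a rearrangement of the first, as in the English word {\tt teammate}. They can be avoided over four letters \cite{Ker}, and yet a binary word of length $n$ can have quadratically many distinct ones \cite{KRRW}.

Fici, Mignosi and Shallit \cite{FMS} asked which infinite words reach this quadratic order, either on average over their factors (\emph{abelian-square-rich} words) or in every factor (\emph{uniformly abelian-square-rich} words). They proved that the Thue-Morse word is uniformly abelian-square-rich, and that a Sturmian word has this property exactly when its angle has bounded partial quotients. They left open whether the remaining Sturmian words fail to be abelian-square-rich, whether the two notions differ for recurrent words, and which other fixed points of uniform substitutions behave like the Thue-Morse word. We know of no later progress on these questions; see the surveys \cite{FP,Sim}. In this paper we answer all three.

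We begin with arbitrary infinite words. We show that a word is uniformly abelian-square-rich if and only if it has bounded exponent and, inside each long factor, a positive proportion of the pairs of blocks of equal length are anagrams (Theorem~\ref{thm:general}). Such a word is then equally rich in abelian powers of every order. In particular, a word of bounded abelian complexity is uniformly abelian-square-rich if and only if it has bounded exponent. This statement contains both of the results of \cite{FMS} quoted above.

We then prove a dichotomy for aperiodic linearly recurrent words. If the letter counts of the factors of length $n$ have bounded variance, the word is uniformly abelian-square-rich. Otherwise these factors contain only $o(n^2)$ abelian squares, even counted with multiplicity (Theorem~\ref{thm:lr}). For fixed points of primitive substitutions, uniform or not, the condition reduces to bounded abelian complexity (Theorem~\ref{thm:subst}).

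Next we consider Sturmian words, and show that no arithmetic hypothesis is needed. For every angle, asymptotically one quarter of the distinct factors of a long factor are abelian squares (Theorem~\ref{thm:quarter}). It follows that the factors of length $n$ contain on average at least $(1/24-o(1))n^2$ distinct abelian squares. The constant $1/24$ is attained precisely when the partial quotients are unbounded (Theorem~\ref{thm:sturm}).

Finally, we turn to the conjecture that closes \cite{FMS}, due to Kociumaka, Radoszewski, Rytter and Wale\'n \cite{KRRW}. It states that the abelian squares in a word of length $n$ have $O(n\sqrt n)$ different Parikh vectors. The bounds in \cite{KRRW} are $\Omega(n^{3/2})$ and $O(n^{11/6})$. We show that the conjecture fails already for binary words, and that the true exponent is a constant studied in connection with the Kakeya problem (Theorem~\ref{thm:ineq}).

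\section{Notation and Background}

Words are over a finite alphabet $\Sigma$ of size $\sigma$, and positions are numbered from $0$. We write $w[i,j)=w_i\cdots w_{j-1}$. The set of factors of $w$ is $\Fact(w)$, the set of those of length $n$ is $\Fact_n(w)$, and $p_w(n)=|\Fact_n(w)|$. For a finite word $v$ we put $F(v)=|\Fact(v)|$. An infinite word is \emph{aperiodic} if it is not ultimately periodic; in this case $p_w$ is strictly increasing, so that $p_w(n)\ge n+1$.

The \emph{Parikh vector} of $v$ is $P(v)=(|v|_a)_{a\in\Sigma}$. For $k\ge2$, an \emph{abelian $k$-power} is a concatenation of $k$ nonempty words with a common Parikh vector. We let $\AP_k(v)$ be the number of distinct factors of $v$ that are abelian $k$-powers, and $\Occ_k(v)$ the number of their occurrences. We put $\AS(v)=\AP_2(v)$. The \emph{path} of $v$ is the set
\[
\Gamma(v)=\{P(v[0,i)) : 0\le i\le |v|\}\subset\Z^\sigma .
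\]
Occurrences of abelian $k$-powers in $v$ correspond to nonconstant $(k+1)$-term arithmetic progressions in $\Gamma(v)$, taken up to reversal.

\begin{definition}[\cite{FMS}]
An infinite word $w$ is \emph{abelian-square-rich} if, for some $c>0$ and all large $n$,
\[
\overline{\AS}_w(n):=\frac1{p_w(n)}\sum_{v\in\Fact_n(w)}\AS(v)\ \ge\ cn^2 .
\]
It is \emph{uniformly abelian-square-rich} if, for some $c>0$, all sufficiently long factors $v$ satisfy $\AS(v)\ge c|v|^2$.
\end{definition}

Short factors have to be excluded here, since a single letter contains no abelian square.

An infinite word has \emph{bounded exponent} if for some $K$ it is \emph{$K$-power-free}, that is, it has no nonempty factor $u^K$. In a $K$-power-free word,
\begin{equation}\label{eq:sep}
\text{two occurrences of a factor $u$ start more than $|u|/K$ positions apart,}
\end{equation}
because two occurrences at distance $d$ produce a factor of period $d$ and length $d+|u|$.

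An infinite word $w$ has \emph{bounded abelian complexity} if the number of Parikh vectors of words in $\Fact_n(w)$ is bounded in $n$. This holds if and only if there is $f\in\R^\sigma$ such that, for every letter $a$,
\begin{equation}\label{eq:delta}
\Delta_a(v)=|v|_a-f_a|v|
\end{equation}
is bounded on $\Fact(w)$. Indeed, the maximum and the minimum of $|v|_a$ on $\Fact_n(w)$ are respectively subadditive and superadditive in $n$, and every integer between them is attained. If their difference is bounded, they have a common growth rate $f_a$, and $f_an$ lies between them. The converse is clear.

A word is \emph{recurrent} if each factor occurs infinitely often, and \emph{uniformly recurrent} if each factor occurs with bounded gaps. It is \emph{linearly recurrent} if there is $K$ such that, for all $n$, each factor of length $Kn$ contains all of $\Fact_n(w)$. Aperiodic linearly recurrent words have bounded exponent, and fixed points of primitive substitutions are linearly recurrent \cite{DHS}. Non-erasing morphisms preserve linear recurrence.

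We write $\|t\|$ for the distance from $t$ to the nearest integer, $e(t)=\exp(2\pi\mathrm it)$, and $\one=(1,\dots,1)$.

\section{Uniformly Abelian-Square-Rich Words}

Richomme, Saari and Zamboni \cite{RSZ} used van der Waerden's theorem to find abelian powers in words of bounded abelian complexity. To count them we use density results instead. The \emph{energy} of a finite set $A\subset\Z^\sigma$ is the number of solutions of $x+y=x'+y'$ in $A$. We need three standard facts (see \cite{TV,Zhao}).
\begin{enumerate}
\item[(A)] (Balog--Szemer\'edi--Gowers, with the Pl\"unnecke--Ruzsa inequality.) A set of size $n$ and energy at least $cn^3$ has a subset $A$ with $|A|\ge n/C$ and $|A+A-A-A|\le Cn$, where $C$ depends only on $c$.
\item[(B)] (Ruzsa.) If $A\subset\Z$ and $N\ge|A+A-A-A|$, there are $A'\subseteq A$ with $|A'|\ge|A|/2$ and a map $A'\to\Z/N\Z$ under which $x+y=x'+y'$ holds if and only if it holds for the images.
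\item[(C)] (Szemer\'edi, Varnavides.) For $N$ prime, a subset of $\Z/N\Z$ of density at least $\delta$ contains at least $cN^2$ progressions of length $k+1$, constant ones included, where $c=c(k,\delta)>0$.
\end{enumerate}

For a word $v$ of length $n$, let $E(v)$ be the number of triples $(i,j,m)$ with $m\ge1$ and $0\le i,j\le n-m$ such that $v[i,i+m)$ and $v[j,j+m)$ have the same Parikh vector. The energy of $\Gamma(v)$ equals $2E(v)+(n+1)^2$. The next lemma follows the route by which Fox and Pohoata \cite{FoP} pass from short progressions to long ones.

\begin{lemma}\label{lem:energy}
For every $k\ge2$ and $c>0$ there is $c'>0$ such that, for all words $v$ of sufficiently large length $n$,
\begin{align*}
\Occ_k(v)\ge cn^2&\ \Longrightarrow\ E(v)\ge c'n^3,\\
E(v)\ge cn^3&\ \Longrightarrow\ \Occ_k(v)\ge c'n^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $r(z)$ count the ordered pairs in $\Gamma(v)$ with sum $z$. By the Cauchy--Schwarz inequality,
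\[
\Occ_k(v)\le\Occ_2(v)\le\sum_{y\in\Gamma(v)}r(2y)\le\Big((n+1)\sum_z r(z)^2\Big)^{1/2}.
\]
The last sum is the energy, which gives the first implication.

For the second, take $A\subseteq\Gamma(v)$ as in (A). Applying a linear map $\Z^\sigma\to\Z$ that is injective on $A+A-A-A$, we may regard $A$ as a set of integers. Apply (B) with a prime $N$ between $Cn$ and $2Cn$. The image of $A'$ has density at least $1/(4C^2)$, so by (C) it contains $\Omega(n^2)$ progressions of length $k+1$, of which at most $N$ are constant. Progressions are defined by the relations $x_{i-1}+x_{i+1}=x_i+x_i$, so they pull back to progressions in $\Gamma(v)$.
\end{proof}

\begin{theorem}\label{thm:general}
For an infinite word $w$ and any $k\ge2$, the following are equivalent:
\begin{enumerate}
\item $w$ is uniformly abelian-square-rich;
\item for some $c>0$, all sufficiently long factors $v$ satisfy $\AP_k(v)\ge c|v|^2$;
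\item $w$ has bounded exponent and, for some $c>0$, all sufficiently long factors $v$ satisfy $E(v)\ge c|v|^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since (1) is the case $k=2$ of (2), it suffices to compare (2) and (3). Assume (2). The bound on $E(v)$ follows from Lemma~\ref{lem:energy}. A power $v=u^K$ has at most $|u|$ factors of each length, so $\AP_k(v)\le|v|^2/K$. Hence, as in \cite{FMS}, the exponent is bounded.

Assume (3), and let $w$ be $K$-power-free. By Lemma~\ref{lem:energy}, a factor $v$ of large length $n$ has at least $c'n^2$ occurrences of abelian $k$-powers. At most $c'n^2/2$ of them are shorter than $c'n/2$. By \eqref{eq:sep}, a word of length at least $c'n/2$ occurs in $v$ at most $1+2K/c'$ times. Therefore $\AP_k(v)=\Omega(n^2)$.
\end{proof}

\begin{corollary}\label{cor:bac}
An infinite word of bounded abelian complexity is uniformly abelian-square-rich if and only if it has bounded exponent.
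\end{corollary}

\begin{proof}
If there are at most $b$ Parikh vectors for each length, the Cauchy--Schwarz inequality gives $E(v)\ge\sum_{m=1}^n(n-m+1)^2/b\ge n^3/(3b)$ for every factor $v$ of length $n$.
\end{proof}

The Thue-Morse word and the Sturmian words have abelian complexity at most $3$ and $2$, respectively, so we recover the two theorems of \cite{FMS}. Notice that the corollary makes no recurrence assumption.

When the exponent is unbounded, some factors $v$ have few distinct factors of any kind, and the natural quantity to compare with $\AS(v)$ is $F(v)$. For this we use a theorem of Glasner \cite[Theorem~5.1]{Gla}: if $T$ is a minimal homeomorphism of a compact metric space $X$ and $x\in X$, then the orbit closure of $(x,\dots,x)\in X^{k+1}$ under the group $\{T^i\times T^{i+d}\times\dots\times T^{i+kd}:i,d\in\Z\}$ is minimal.

\begin{proposition}\label{prop:trim}
Let $w$ be uniformly recurrent with bounded abelian complexity, and let $k\ge2$. Every sufficiently long factor of $w$ becomes an abelian $k$-power after deleting a bounded number of letters from its ends. Consequently, $\AP_k(v)=\Omega(F(v))$ for long factors $v$.
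\end{proposition}

\begin{proof}
We start with the argument of Gottschalk and Hedlund \cite{GH}. For each of the functions $\Delta=\pm\Delta_a$ from \eqref{eq:delta}, choose a factor $u_\Delta$ with $\Delta(u_\Delta)>\sup_{\Fact(w)}\Delta-1/2$. Let $u$ be a factor containing all the $u_\Delta$, and suppose that $u$ occurs at positions $i<j$. Then $u_\Delta$ occurs at $i+t$ and $j+t$ for some $t$ with $w[i,i+t)=w[j,j+t)$. Since $w[i+t,j+t)\,u_\Delta$ is a factor, we get $\Delta(w[i,j))=\Delta(w[i+t,j+t))<1/2$. Thus $|\Delta_a(w[i,j))|<1/2$ for all $a$, so $P(w[i,j))$ is determined by $j-i$.

Let $X$ be the set of bi-infinite words all of whose factors occur in $w$. The shift is minimal on $X$. Fix $x\in X$. In a minimal $\Z^2$-action, the visits of a point to a nonempty open set meet every sufficiently large square. So by Glasner's theorem there is $L$ such that every $L\times L$ square of $\Z^2$ contains a pair $(i,d)$ for which $u$ occurs in $x$ at $i,i+d,\dots,i+kd$. If $d>0$, then $x[i,i+kd)$ is an abelian $k$-power by the previous paragraph.

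Any factor of $w$ of length $m\ge(k+1)L$ has the form $x[s,s+m)$. Put $d_0=\lfloor(m-L)/k\rfloor$, and choose such a pair with $s\le i<s+L$ and $d_0-L<d\le d_0$. The resulting abelian $k$-power lies inside $x[s,s+m)$ and omits fewer than $(k+1)L$ letters. There are boundedly many possibilities for the omitted letters, so $F(v)=O(1+\AP_k(v))$.
\end{proof}

\begin{lemma}\label{lem:contain}
Let $w$ be recurrent and aperiodic. A factor $u$ of length $m\le n$ occurs in at least $n-m+1$ words of $\Fact_n(w)$. Hence
\[
\sum_{v\in\Fact_n(w)}F(v)\ \ge\ \sum_{m=0}^n(m+1)(n-m+1)=\binom{n+3}3 .
\]
\end{lemma}

\begin{proof}
Let $c_n$ count the words of $\Fact_n(w)$ containing $u$. We have $c_m=1$, and we claim that $c_{n+1}>c_n$. If all words of $\Fact_n(w)$ contain $u$, this is the inequality $p_w(n+1)>p_w(n)$. Otherwise, slide a window of length $n$ to the right, from a place where it does not contain $u$ until it first does. This produces a factor of length $n+1$ that contains $u$ although its prefix of length $n$ does not. It is different from the right extensions of the $c_n$ words counted before, which proves the claim. Summing over $u$ gives the displayed bound.
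\end{proof}

Together, Proposition~\ref{prop:trim} and Lemma~\ref{lem:contain} give the following.

\begin{corollary}\label{cor:avg}
Every aperiodic uniformly recurrent word $w$ with bounded abelian complexity and $p_w(n)=O(n)$ is abelian-square-rich.
\end{corollary}

\section{Linearly Recurrent Words}

We now look for a converse to Corollary~\ref{cor:bac}. The right condition turns out to be a mean-square version of bounded abelian complexity.

\begin{definition}
An infinite word $w$ has \emph{bounded variance} if, for every letter $a$, the variance of $|v|_a$ for $v$ chosen uniformly in $\Fact_n(w)$ is bounded in $n$.
\end{definition}

Throughout this section $w$ is aperiodic and linearly recurrent, and constants may depend on $w$. We fix an integer $K\ge2$ such that $w$ is $K$-power-free and each factor of length $Kn$ contains all of $\Fact_n(w)$.

Let $O_0=\N$, and for $j\ge1$ let $O_j$ be the set of positions where the prefix of length $2^j$ occurs. These sets are nested and contain $0$. By \eqref{eq:sep} and linear recurrence, consecutive elements $i<i'$ of $O_j$ satisfy
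\begin{equation}\label{eq:gaps}
2^j/K\le i'-i\le K2^j .
\end{equation}
Let $\Ret_j$ be the finite set of the corresponding \emph{return words} $w[i,i')$. Each word of $\Ret_{j+1}$ is a concatenation of at most $B=2K^2$ words of $\Ret_j$. We define
\[
V=\Big\{\theta\in\R^\sigma:\ \sum_{j\ge0}\max_{x\in\Ret_j}|\theta\cdot P(x)|^2<\infty\Big\}.
\]
This is a linear subspace that does not contain $\one$. We will see that richness depends only on whether $V$ is a hyperplane. Square-summability conditions of this kind come from the work of Cortez, Durand, Host and Maass \cite{CDHM} and of Bressaud, Durand and Maass \cite{BDM} on eigenvalues of linearly recurrent systems. The nearest-integer argument and the variance computation below are adapted from those papers.

\subsection{Words with few abelian squares}

For $\theta\in\R^\sigma$ we put
\begin{gather*}
\delta_j(\theta)=\max_{x\in\Ret_j}\|\theta\cdot P(x)\|,\qquad
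Q_J(\theta)=\sum_{j=0}^J\delta_j(\theta)^2,\\
S(v,\theta)=\sum_{0\le i<|v|}e\big(\theta\cdot P(v[0,i))\big).
\end{gather*}
The following estimate is in the spirit of those of Bufetov and Solomyak \cite{BS} for substitutions.

\begin{lemma}\label{lem:exp}
There are positive constants $c,C,\ell$ such that
\[
|S(v,\theta)|\le C|v|\exp(-cQ_J(\theta))
\]
for all $J$, all $\theta$ and all factors $v$ of length at least $2^{J+\ell}$.
\end{lemma}

\begin{proof}
Fix $\theta$ and drop it from the notation. We have $S(vv')=S(v)+e(\theta\cdot P(v))S(v')$. Let $\mu_j\le1$ be the supremum of $|S(v)|/|v|$ over the factors of length at least $2^j$. It is nonincreasing in $j$. By cutting long factors into pieces, we may restrict the supremum to lengths in $[2^j,2^{j+1})$.

Fix integers $r,\ell$ with $2^r\ge2K$ and $2^\ell\ge K(K2^r+1)+2$. Let $u$ be the prefix of $w$ of length $2^j$, and let $x\in\Ret_{j+r}$ attain $\delta_{j+r}$. By \eqref{eq:gaps} we have $x=uy$ with $|y|\ge2^j$, and $uyu$ is a factor of length at most $(K2^r+1)2^j$. So every factor $v$ with $2^{j+\ell}\le|v|<2^{j+\ell+1}$ can be written as $v_1uyuv_2$ with $|v_1|,|v_2|\ge2^j$. Grouping the two copies of $u$, and using $|1+e(t)|\le2-2\|t\|^2$, we obtain
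\[
|S(v)|\le\mu_j(|v|-2|u|)+\mu_j|u|\,\big|1+e(\theta\cdot P(x))\big|
\le\mu_j|v|\big(1-2^{-\ell}\delta_{j+r}^2\big).
\]
Thus $\mu_{j+\ell}\le\mu_j\exp(-2^{-\ell}\delta_{j+r}^2)$. Iterate this over the indices $j\le J$ in each residue class modulo $\ell$, and multiply the $\ell$ resulting bounds on $\mu_{J+\ell}$. This gives $\mu_{J+\ell}^{\,\ell}\le\exp(-2^{-\ell}(Q_J-r))$.
\end{proof}

\begin{proposition}\label{prop:few}
If $\dim V\le\sigma-2$, then $\Occ_2(v)=o(|v|^2)$ as $|v|\to\infty$ in $\Fact(w)$.
\end{proposition}

\begin{proof}
Let $H=\{\theta:\sum_j\delta_j(\theta)^2<\infty\}$. We first show that countably many translates of $V$ cover $H$. Given $\theta\in H$, choose $J$ such that $\delta_j(\theta)<1/(2B)$ for $j\ge J$. For $x\in\bigcup_{j\ge J}\Ret_j$, let $z_\theta(x)$ be the integer nearest to $\theta\cdot P(x)$. If $j\ge J$ and $x\in\Ret_{j+1}$ is the concatenation of $x_1,\dots,x_b\in\Ret_j$ with $b\le B$, then $z_\theta(x)=\sum_i z_\theta(x_i)$. Hence $z_\theta$ is determined by $J$ and by its values on $\Ret_J$, and there are countably many choices for these data. If $\theta$ and $\theta'$ have the same data, then
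\[
|(\theta-\theta')\cdot P(x)|\le\delta_j(\theta)+\delta_j(\theta')\qquad(x\in\Ret_j,\ j\ge J),
\]
so $\theta-\theta'\in V$, as required.

Since $V+\R\one$ is a proper subspace, $H+\R\one$ has measure zero. Put
\[
m_J(\theta)=\max_{0\le t\le1}\exp\big(-cQ_J(\theta+t\one)\big).
\]
This function is continuous, at most $1$, and invariant under $\Z^\sigma+\R\one$. For $\theta\notin H+\R\one$, Dini's theorem shows that $m_J(\theta)\to0$. By dominated convergence $\int m_J\to0$, where integrals in $\theta$ are taken over $\R^\sigma/\Z^\sigma$.

Let $v$ be a factor of length $n\ge2^{J+\ell}$. The integral of $S(v,\theta)^2\,\overline{S(v,2\theta)}$ counts the solutions of $x+z=2y$ in $\Gamma(v)\setminus\{P(v)\}$. At most $n$ abelian squares are suffixes of $v$, so Lemma~\ref{lem:exp} gives
\[
\Occ_2(v)\le n+Cn\int|S(v,\theta)|^2\,m_J(2\theta)\,d\theta .
\]
Replace $\theta$ by $\theta+t\one$ and average over $t\in[0,1]$. The factor $m_J(2\theta)$ does not change. Since $\one\cdot P(v[0,i))=i$, Parseval's identity gives $\int_0^1|S(v,\theta+t\one)|^2dt=n$. Doubling preserves the measure on the torus, so $\Occ_2(v)\le n+Cn^2\int m_J$. Now let $n\to\infty$ and then $J\to\infty$.
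\end{proof}

\subsection{The characterization}

For the remaining case we need a rate of convergence for averages, which goes back to Lagarias and Pleasants \cite{LP}. We include the short proof.

\begin{lemma}\label{lem:mean}
There are $C,\kappa>0$ with the following property. If $g:\N\to\R$ is such that $g(i)$ depends only on $w[i,i+N)$, then the mean $\Mean g=\lim_n\frac1n\sum_{i<n}g(i)$ exists, and the average of $g$ on any interval of length $m$ is within $C(N/m)^\kappa\max|g|$ of $\Mean g$.
\end{lemma}

\begin{proof}
Let $U_m$ and $L_m$ be the largest and the smallest average of $g$ on intervals of length at least $m$. Both are attained at lengths in $[m,2m)$. Let $m\ge N$ and $b=3K+2$. The values of $g$ on such an interval attaining $L_m$ are determined by a factor of length $3m$. Hence every interval of length in $[bm,2bm)$ splits into three intervals of length at least $m$, the middle one having average $L_m$. It follows that $U_{bm}\le U_m-(U_m-L_m)/(2b)$. As $L_{bm}\ge L_m$, we get
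\[
U_{bm}-L_{bm}\le\Big(1-\frac1{2b}\Big)(U_m-L_m).
\]
Iterating from $m=N$ proves the lemma, the case $m<N$ being trivial.
\end{proof}

Suppose that $\dim V=\sigma-1$. Then $V=f^\perp$ for a vector $f$ with $f\cdot\one=1$, and we define $\Delta_a$ by \eqref{eq:delta}. The function $\Delta_a(v)$ is the scalar product of $P(v)$ with a vector orthogonal to $f$. Therefore, for each letter $a$,
\begin{equation}\label{eq:eta}
\sum_{j\ge0}\eta_j^2<\infty,\qquad\text{where }\eta_j=\max_{x\in\Ret_j}|\Delta_a(x)| .
\end{equation}

\begin{proposition}\label{prop:var}
If $\dim V=\sigma-1$, then $w$ has bounded variance.
\end{proposition}

\begin{proof}
Fix a letter $a$. Let $\pi_j(i)$ be the least element of $O_j$ that is at least $i$, and put
\[
g_j(i)=\Delta_a\big(w[\pi_j(i),\pi_{j+1}(i))\big),\qquad \tilde g_j=g_j-\Mean g_j .
\]
Here $|g_j|\le B\eta_j$, and $g_j(i)$ depends only on $w[i,i+K2^{j+1})$. Let $j\le l$. The function $\tilde g_l$ is constant on each interval $(i,i']$ between consecutive elements of $O_l$. By \eqref{eq:gaps} and Lemma~\ref{lem:mean}, the average of $\tilde g_j$ on such an interval is $O(2^{-\kappa(l-j)}\eta_j)$. Thus
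\[
\Mean(\tilde g_j\tilde g_l)=O\big(2^{-\kappa(l-j)}\eta_j\eta_l\big).
\]
By \eqref{eq:eta} and the inequality $2\eta_j\eta_l\le\eta_j^2+\eta_l^2$, the function $G_J=\sum_{j<J}\tilde g_j$ satisfies $\Mean(G_J^2)=O(1)$ uniformly in $J$.

Given $n$, choose $J$ with $2^J\ge Kn$. Up to an additive constant, $G_J(i)$ equals $\Delta_a(w[i,\pi_J(i)))$. Hence
\[
\Delta_a(w[i,i+n))=G_J(i)-G_J(i+n)+\Delta_a\big(w[\pi_J(i),\pi_J(i+n))\big).
\]
By \eqref{eq:gaps}, the last word is empty or belongs to $\Ret_J$. So the mean over $i$ of $\Delta_a(w[i,i+n))^2$ is bounded independently of $n$. Every word of $\Fact_n(w)$ has frequency at least $1/(Kn)$, whence $\sum_{v\in\Fact_n(w)}\Delta_a(v)^2=O(n)$. Since $p_w(n)>n$, the variance is bounded.
\end{proof}

\begin{theorem}\label{thm:lr}
For an aperiodic linearly recurrent word $w$, the following are equivalent:
\begin{enumerate}
\item $w$ is uniformly abelian-square-rich;
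\item $w$ is abelian-square-rich;
\item for some $c>0$, infinitely many factors $v$ satisfy $\Occ_2(v)\ge c|v|^2$;
\item $w$ has bounded variance.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). (The equivalence of (1) and (2) is already in \cite{FMS}.) If (3) holds, then $\dim V=\sigma-1$ by Proposition~\ref{prop:few}, and Proposition~\ref{prop:var} gives (4).

Assume (4). By Chebyshev's inequality, for each $m$ at least half of the words of $\Fact_m(w)$ have their Parikh vectors in a set of bounded size. So $\Omega(m^2)$ ordered pairs of these words have equal Parikh vectors. A factor $v$ of length $n$ contains all factors of length $m\le n/K$, hence $E(v)=\Omega(n^3)$. Now (1) follows from Theorem~\ref{thm:general}.
\end{proof}

\subsection{Fixed points of substitutions}

For substitutive words the criterion takes a simpler form.

\begin{theorem}\label{thm:subst}
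Let $w$ be an aperiodic word that is a fixed point of a primitive substitution, or the image of one under a non-erasing morphism. Then $w$ is (uniformly) abelian-square-rich if and only if it has bounded abelian complexity.
\end{theorem}

\begin{proof}
The word $w$ is linearly recurrent and has bounded exponent, so the `if' part is Corollary~\ref{cor:bac}. Conversely, if $w$ is abelian-square-rich, then $\dim V=\sigma-1$ by Proposition~\ref{prop:few}, and \eqref{eq:eta} holds. Fix a letter $a$.

Write $w=h(y)$, where $y=\tau(y)$ with $\tau$ primitive, and let $b$ be the first letter of $y$. Cutting $y$ before each $b$ splits it into words from a finite set $X$. Put $h_t=h\circ\tau^t$, so that $w=h_t(y)$. For $x\in X$, the word $h_t(x)$ runs from one occurrence of the prefix $h_t(b)$ of $w$ to another, and $|h_t(x)|=O(|h_t(b)|)$ by primitivity. By \eqref{eq:gaps}, it is a concatenation of boundedly many words of $\Ret_j$, where $j=\lfloor\log_2|h_t(b)|\rfloor$. Hence $\Delta_a(h_t(x))\to0$ as $t\to\infty$. This sequence satisfies a linear recurrence with constant coefficients, given by the incidence matrix of $\tau$. Such a sequence can tend to zero only if it does so exponentially fast, so $\sum_t|\Delta_a(h_t(x))|<\infty$.

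For $x\in X$, the word $\tau(x)$ begins with $b$ and is followed by $b$ in $y$, so it is a concatenation of words of $X$. Every prefix of $w$ is a prefix of some $h_T(x)$. Descending from $T$ to $0$, we write it as a concatenation of boundedly many words of $h_t(X)$ for each $t$, followed by a word of bounded length. Thus $\Delta_a$ is bounded on prefixes, and therefore on all factors.
\end{proof}

The primitive substitutions whose fixed points have bounded abelian complexity were described by Adamczewski \cite{Ada}. For instance, the Tribonacci word has bounded abelian complexity and the regular paperfolding word does not (see \cite{FP}). So the former is uniformly abelian-square-rich, while the factors of length $n$ of the latter contain $o(n^2)$ abelian squares.

The next example, modelled on the constructions of \cite{BDM}, shows that in Theorem~\ref{thm:lr} bounded variance cannot be replaced by bounded abelian complexity.

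\begin{example}
Let $\tau_0:a\mapsto aab,\ b\mapsto ab$ and $\tau_1:a\mapsto a^5b^2,\ b\mapsto a^2b^3$. Put $\Delta(v)=|v|_a-\phi|v|_b$, where $\phi$ is the golden ratio. The two substitutions multiply $\Delta$ by $2-\phi<1/2$ and by $5-2\phi>1$, respectively. Starting from the identity $h_0$, write $\Delta\circ h_t=\lambda_t\Delta$, and let $h_{t+1}=h_t\circ\tau_0$ if $\lambda_t\ge1/(t+1)$, and $h_{t+1}=h_t\circ\tau_1$ otherwise. Then $\lambda_t=\Theta(1/t)$. All images under $\tau_0$ and $\tau_1$ begin with $a$ and end with $b$, so $w=\lim h_t(a)$ is generated by finitely many positive proper substitutions, and is therefore linearly recurrent \cite{Dur}.

The function $\Delta$ tends to $0$ on the prefixes $h_t(a)$, and to infinity on the prefixes $h_t(a)h_{t-1}(a)\cdots h_0(a)$. So $w$ has unbounded abelian complexity, and in particular it is aperiodic.

Now consider the mean and the variance of $\Delta$ over the proper prefixes of $h_t(a)$, and likewise for $h_t(b)$. Let $d_t$ be the distance between the two means and $s_t$ the larger variance. Up to $O(\lambda_t)$, each mean at level $t+1$ is a convex combination of the two means at level $t$, with weights at least some fixed $c>0$. Thus $d_{t+1}\le(1-c)d_t+O(1/t)$, which gives $d_t=O(1/t)$. The law of total variance then yields $s_{t+1}\le s_t+O(1/t^2)$, so $s_t$ is bounded. Hence, with $n=|h_t(a)|$, at least $n/2$ points of $\Gamma(h_t(a))$ lie in a strip of bounded width. They have $O(n)$ distinct pairwise sums, and so energy $\Omega(n^3)$. By Lemma~\ref{lem:energy} and Theorem~\ref{thm:lr}, $w$ is uniformly abelian-square-rich.
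\end{example}

\section{Sturmian Words}

Corollary~\ref{cor:avg} already implies that every Sturmian word is abelian-square-rich. In this section we give an independent and elementary proof, which yields the exact constants.

Let $\alpha\in(0,1)$ be irrational and let $s_\alpha$ be a Sturmian word of angle $\alpha$. It is uniformly recurrent, and it has the same factors as the bi-infinite word $s$ in which $s_i=a$ if $\lfloor(i+1)\alpha\rfloor>\lfloor i\alpha\rfloor$, and $s_i=b$ otherwise. The points $\{i\alpha\}$, $-m\le i\le0$, are the left endpoints of $m+1$ half-open intervals that correspond bijectively to the factors of length $m$ (see \cite[Section~5]{FMS}). Therefore
\begin{equation}\label{eq:list}
\text{the words $s[i,j)$ with $i\le0\le j$ list every factor exactly once.}
\end{equation}

Fix $k\ge2$ and colour each integer $i$ with $\chi(i)=(i,\lfloor i\alpha\rfloor)\bmod k$. The numbers of $a$'s in two factors of equal length differ by at most one. So, as observed in \cite{FMS}, a nonempty factor is an abelian $k$-power exactly when $k$ divides its Parikh vector. For $s[i,j)$ this means that $\chi(i)=\chi(j)$.

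We call $Y\subset\Z^2$ an \emph{$n$-staircase} if, up to translation and reflection of the axes, it is a Ferrers diagram with at most $n+1$ rows and at most $n+1$ columns.

\begin{lemma}\label{lem:stair}
For every $\epsilon>0$ there is $C$ such that, for $n\ge1$, the number of pairs $(i,j)$ with $\chi(i)=\chi(j)$ in any $n$-staircase $Y$ is within $\epsilon|Y|+Cn$ of $|Y|/k^2$.
\end{lemma}

\begin{proof}
For $0\le r,r'<k$, the integer $r+kt$ has colour $(r,r')$ if and only if $\{t\alpha+r\alpha/k\}\in[r'/k,(r'+1)/k)$. The sequence $(t\alpha)$ is equidistributed modulo $1$, uniformly over all arcs. Hence, as $L\to\infty$, each of the $k^2$ colours appears $(k^{-2}+o(1))L$ times among any $L$ consecutive integers. Choose $L$ so that in every $L\times L$ square the proportion of pairs with equal colours is within $\epsilon$ of $k^{-2}$, and tile $\Z^2$ with such squares. The boundary of $Y$ is a closed lattice path of length $O(n)$. So the tiles meeting both $Y$ and its complement contain $O_L(n)$ points in total, and the lemma follows by summing over the tiles inside $Y$.
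\end{proof}

\begin{theorem}\label{thm:quarter}
Let $\alpha$ be any irrational angle and let $k\ge2$. The number of distinct abelian $k$-powers of length at most $n$ in $s_\alpha$ is asymptotic to $n^2/(2k^2)$. Moreover,
\[
\frac{\AP_k(v)}{F(v)}\longrightarrow\frac1{k^2}\qquad\text{as }|v|\to\infty,\ v\in\Fact(s_\alpha).
\]
\end{theorem}

\begin{proof}
The first statement follows from \eqref{eq:list} and Lemma~\ref{lem:stair}, applied to $\{(i,j):i\le0\le j,\ j-i\le n\}$.

For the second, let $v=s[p,p+n)$. Let $Y$ consist of the pairs $p\le i<j\le p+n$ such that $s[i,j)$ has no occurrence starting in $[p,i)$. These pairs represent each nonempty factor of $v$ once. An extension of a leftmost occurrence is again leftmost. So if $(i,j)\in Y$, $p\le i'\le i$ and $j\le j'\le p+n$, then $(i',j')\in Y$. Thus $Y$ is an $n$-staircase of size $F(v)-1$.

By Lemma~\ref{lem:stair}, it only remains to see that $F(v)/n\to\infty$. Given $m$, there is $R$ such that every factor of length $R$ contains all $m+1$ factors of length $m$. Extending their occurrences in the prefix of $v$ of length $R$, we find at least $m+1$ factors of $v$ of each length between $m$ and $n-R$. So $\liminf F(v)/n\ge m+1$ for every $m$.
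\end{proof}

For $k=2$, the first statement gives the asymptotic value $n^2/8$ for all angles, in place of the lower bound $Cn^2$ obtained in \cite{FMS} for bounded partial quotients. We can now settle the question left open there.

\begin{theorem}\label{thm:sturm}
Every Sturmian word is abelian-square-rich. More precisely,
\[
\liminf_{n\to\infty}\frac{\overline{\AS}_{s_\alpha}(n)}{n^2}\ \ge\ \frac1{24},
\]
with equality if and only if $\alpha$ has unbounded partial quotients.
\end{theorem}

\begin{proof}
Put $\Phi(n)=\sum_{v\in\Fact_n(s_\alpha)}F(v)$. By Theorem~\ref{thm:quarter}, the limit inferior in the statement equals $\frac14\liminf\Phi(n)/n^3$. By Lemma~\ref{lem:contain}, this is at least $1/24$.

If the partial quotients are bounded, then $s_\alpha$ is linearly recurrent (see \cite[Section~5]{FMS}), say with constant $K$. A factor of length $m\le n/K$ then occurs in all $n+1$ factors of length $n$. This improves the bound of Lemma~\ref{lem:contain} by $\sum_{m\le n/K}m(m+1)=\Omega(n^3)$, so the inequality is strict.

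If they are unbounded, then for arbitrarily large integers $A$ there is a convergent $p/q$ with $|\alpha-p/q|<1/(Aq^2)$. Let $n=Aq$. For $0<|i|\le n$, the difference $i\alpha-ip/q$ is smaller than $1/q$ in absolute value, and its sign depends only on that of $i$. In this range, $\lfloor i\alpha\rfloor$ therefore equals $\lfloor ip/q\rfloor$ on one side of $0$ and $\lceil ip/q\rceil-1$ on the other. Hence $s[-n,-1)$ and $s[1,n)$ both have period $q$, and together they have at most $2qn$ nonempty factors. For $0\le t\le n$, every other factor of $s[-t,n-t)$ has the form $s[i,j)$ with $-t\le i\le0\le j\le n-t$. By \eqref{eq:list},
\[
\Phi(n)\le\sum_{t=0}^n\big((t+1)(n-t+1)+2qn\big)=\binom{n+3}3+\frac{2n^2(n+1)}A .
\]
Letting $A\to\infty$ gives $\liminf\Phi(n)/n^3=1/6$.
\end{proof}

A Sturmian word with unbounded partial quotients is not uniformly abelian-square-rich \cite{FMS}. This answers another question of that paper.

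\begin{corollary}
There exist uniformly recurrent words that are abelian-square-rich without being uniformly abelian-square-rich.
\end{corollary}

\section{Inequivalent Abelian Squares}

Let $I_\sigma(n)$ be the largest number of different Parikh vectors of abelian squares in a word of length $n$ over $\sigma$ letters.

Call a finite set $G$ of pairs $(a,b)$ of integers \emph{$N$-admissible} if each of $a$, $b$ and $a+b$ takes at most $N$ values on $G$, while $a-b$ is injective on $G$. The \emph{sum-difference exponent} $\gamma$ is the supremum of $\log|G|/\log N$ over all $N\ge2$ and all nonempty $N$-admissible sets. Allowing $a,b\in\Z^r$ does not change $\gamma$, since a linear map $\Z^r\to\Z$ can be chosen injective on any finite set. By taking Cartesian powers, the supremum is approached with $N$ arbitrarily large.

Katz and Tao \cite{KT} proved that $\gamma\le11/6$, and a recent preprint \cite{Far} reports $\gamma<1.8264$. Lemm \cite{Lemm} proved that $\gamma>1.77898$. An earlier example of Ruzsa (see \cite{Lemm}) already shows that $\gamma>3/2$. It consists of the pairs $a,b\in\{0,1\}^{3m}$ for which $(a_i,b_i)$ takes each of the values $(0,1),(1,0),(1,1)$ exactly $m$ times. Here $N=\binom{3m}m$ and $|G|=(3m)!/(m!)^3$, so $\gamma\ge\log27/\log(27/4)>1.72$.

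The upper bound in \cite{KRRW} rests on the fact that a word yields an admissible set. To go in the opposite direction, we must place an arbitrary admissible set on a short monotone lattice path. We first compress it by almost-linear hashing, a device familiar from (B) and from algorithms for 3SUM \cite{BDP}.

\begin{lemma}\label{lem:hash}
Let $G$ be $N$-admissible and let $q=24N$. There is a set $G'$ of at least $|G|/32$ pairs $(x,y)$ of points of $\{0,\dots,q-1\}^2$ such that:
\begin{enumerate}
\item $x-y$ is injective on $G'$;
\item each of the sets $A$, $B$, $C$ of values of $x$, $y$, $x+y$ on $G'$ lies in a translate of $\{0,\dots,q-1\}^2$ and has no two points with the same first coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi_1,\xi_2\in[0,1)$ independently and uniformly. Put $\psi_i(a)=\lfloor q\{\xi_ia\}\rfloor$ and $\psi=(\psi_1,\psi_2)$. Fix $(a,b)\in G$.

For $a'\ne a$, the equality $\psi_1(a)=\psi_1(a')$ forces $\|\xi_1(a-a')\|<1/q$, which has probability $2/q$. So with probability at most $6N/q$, one of $a$, $b$, $a+b$ collides under $\psi_1$ with a different value of the same quantity on $G$.

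For another pair $(a',b')\in G$, the integer $d=a-b-a'+b'$ is nonzero. The equality $\psi(a)-\psi(b)=\psi(a')-\psi(b')$ forces $\|\xi_id\|<2/q$ for both $i$, which has probability $16/q^2$. Since $|G|\le N^2$, the pair $(a,b)$ suffers a collision of either type with probability at most $6N/q+16N^2/q^2<1/2$.

Fix $\xi_1,\xi_2$ for which at least half of the pairs have no collision. The vector $\psi(a)+\psi(b)-\psi(a+b)$ always lies in $\{-1,0,q-1,q\}^2$, so it is the same for at least $|G|/32$ of these pairs. Their images $(\psi(a),\psi(b))$ form the required set $G'$.
\end{proof}

\begin{theorem}\label{thm:ineq}
For every $\sigma\ge2$ one has $I_\sigma(n)=n^{\gamma+o(1)}$. In particular, for all large $n$ some binary word of length $n$ contains more than $n^{1.77898}$ inequivalent abelian squares.
\end{theorem}

\begin{proof}
For the upper bound, as in \cite{KRRW}, select in a word $v$ of length $n$ one abelian square $v[i,j)$ for each Parikh vector. The pairs $(P(v[0,j)),P(v[0,i)))$ form an $(n+1)$-admissible set, because each sum is twice a point of $\Gamma(v)$. So $I_\sigma(n)\le(n+1)^\gamma$.

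For the lower bound, fix $0<\beta<\gamma$ and an $N$-admissible set $G$ with $|G|\ge N^\beta$. Apply Lemma~\ref{lem:hash} and put $M=2q$. For $D\in\{A,B,C\}$ and $r\ge1$, let
\[
D_r=\Big\{\sum_{t=0}^{r-1}M^td_t:\ d_t\in D\Big\}.
\]
Take two distinct points of $D_r$, and let $t$ be the highest index at which their digits differ. By property (2), their first coordinates differ by at least
\[
M^t-(q-1)\frac{M^t-1}{M-1}\ge\frac{M^t}2,
\]
and their second coordinates differ by at most $M^{t+1}/2$. Hence the injective linear map $\Lambda(z_1,z_2)=(z_1,Mz_1+z_2)$ sends $D_r$ to a chain for the coordinatewise order.

Let $R=(M+1)M^r$ and $\rho=(R,R)$. The sets $A_r$ and $B_r$ lie in $[0,M^r/2)^2$, and $C_r$ lies in $[0,M^r)^2$. So the chains
\[
\{2\Lambda x:x\in A_r\},\qquad\{\Lambda z+\rho:z\in C_r\},\qquad\{2\Lambda y+2\rho:y\in B_r\}
\]
lie in $[0,R)^2$, $[R,2R)^2$ and $[2R,3R)^2$, respectively. Their union is a chain, and it extends to a monotone lattice path from $(0,0)$ to $(3R,3R)$. This is the path $\Gamma(v)$ of a binary word $v$ of length $6R$.

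Given any $r$ pairs $(x_t,y_t)\in G'$, put $x=\sum M^tx_t$ and $y=\sum M^ty_t$. The points
\[
2\Lambda x,\qquad\Lambda(x+y)+\rho,\qquad2\Lambda y+2\rho
\]
form a progression in $\Gamma(v)$. They give an abelian square whose halves have Parikh vector $\Lambda(y-x)+\rho$. The coordinates of $y_t-x_t$ lie in $(-q,q)$, and the integers in this interval are distinct modulo $M$. So $y-x$ determines every $y_t-x_t$, and hence, by property (1), every pair $(x_t,y_t)$. We conclude that
\[
I_2\big(6(M+1)M^r\big)\ge|G'|^r\ge(N^\beta/32)^r\qquad(r\ge1).
\]
Since $I_2$ is nondecreasing and $M=48N$, this gives
\[
\liminf_{n\to\infty}\frac{\log I_2(n)}{\log n}\ge\frac{\log(N^\beta/32)}{\log(48N)} .
\]
Let $N\to\infty$ and then $\beta\to\gamma$. As $I_\sigma\ge I_2$, the theorem follows.
\end{proof}

\section{Conclusions}

We characterized uniform abelian-square-richness for all infinite words, and abelian-square-richness for aperiodic linearly recurrent words. In the Sturmian case, the partial quotients of the angle affect the constant in the average, but never its quadratic order. We do not have a characterization of the averaged notion for arbitrary words; Corollary~\ref{cor:avg} gives only a sufficient condition.

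Proposition~\ref{prop:few} provides no rate. It would be interesting to express the number of abelian squares in a substitutive word of unbounded abelian complexity in terms of the eigenvalues of the substitution.

By Theorem~\ref{thm:ineq}, finding the numerical value of the exponent for inequivalent abelian squares is the same problem as determining $\gamma$. The other conjecture stated in \cite{FMS}, that for each length the number of distinct abelian squares is maximized by a binary word, is not settled by our methods.

\begin{thebibliography}{99}

\bibitem{Ada} B.~Adamczewski, Balances for fixed points of primitive substitutions, \emph{Theoret. Comput. Sci.} 307 (2003), 47--75.

\bibitem{BDP} I.~Baran, E.~D.~Demaine and M.~P\u{a}tra\c{s}cu, Subquadratic algorithms for 3SUM, \emph{Algorithmica} 50 (2008), 584--596.

\bibitem{BDM} X.~Bressaud, F.~Durand and A.~Maass, Necessary and sufficient conditions to be an eigenvalue for linearly recurrent dynamical Cantor systems, \emph{J. London Math. Soc.} 72 (2005), 799--816.

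\bibitem{BL} S.~Brlek and S.~Li, On the number of squares in a finite word, arXiv:2204.10204.

\bibitem{BS} A.~I.~Bufetov and B.~Solomyak, On the modulus of continuity for spectral measures in substitution dynamics, \emph{Adv. Math.} 260 (2014), 84--129.

\bibitem{CDHM} M.~I.~Cortez, F.~Durand, B.~Host and A.~Maass, Continuous and measurable eigenfunctions of linearly recurrent dynamical Cantor systems, \emph{J. London Math. Soc.} 67 (2003), 790--804.

\bibitem{Dur} F.~Durand, Corrigendum and addendum to `Linearly recurrent subshifts have a finite number of non-periodic factors', \emph{Ergodic Theory Dynam. Systems} 23 (2003), 663--669.

\bibitem{DHS} F.~Durand, B.~Host and C.~Skau, Substitutional dynamical systems, Bratteli diagrams and dimension groups, \emph{Ergodic Theory Dynam. Systems} 19 (1999), 953--993.

\bibitem{Far} A.~Farnamfar, A new record for the Katz--Tao sum-difference exponent, arXiv:2611.19594.

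\bibitem{FMS} G.~Fici, F.~Mignosi and J.~Shallit, Abelian-square-rich words, \emph{Theoret. Comput. Sci.} 684 (2017), 29--42.

\bibitem{FP} G.~Fici and S.~Puzynina, Abelian combinatorics on words: a survey, arXiv:2207.09937.

\bibitem{FoP} J.~Fox and C.~Pohoata, Sets without $k$-term progressions can have many shorter progressions, arXiv:1908.09905.

\bibitem{Gla} E.~Glasner, Topological ergodic decompositions and applications to products of powers of a minimal transformation, \emph{J. Anal. Math.} 64 (1994), 241--262.

\bibitem{GH} W.~H.~Gottschalk and G.~A.~Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc., 1955.

\bibitem{KT} N.~H.~Katz and T.~Tao, Bounds on arithmetic projections, and applications to the Kakeya conjecture, \emph{Math. Res. Lett.} 6 (1999), 625--630.

\bibitem{Ker} V.~Ker\"anen, Abelian squares are avoidable on 4 letters, in \emph{ICALP 1992}, Lecture Notes in Comput. Sci. 623, Springer, 41--52.

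\bibitem{KRRW} T.~Kociumaka, J.~Radoszewski, W.~Rytter and T.~Wale\'n, Maximum number of distinct and nonequivalent nonstandard squares in a word, \emph{Theoret. Comput. Sci.} 648 (2016), 84--95.

\bibitem{LP} J.~C.~Lagarias and P.~A.~B.~Pleasants, Repetitive Delone sets and quasicrystals, \emph{Ergodic Theory Dynam. Systems} 23 (2003), 831--867.

\bibitem{Lemm} M.~Lemm, New counterexamples for sums-differences, \emph{Proc. Amer. Math. Soc.} 143 (2015), 3863--3868.

\bibitem{RSZ} G.~Richomme, K.~Saari and L.~Q.~Zamboni, Abelian complexity of minimal subshifts, \emph{J. London Math. Soc.} 83 (2011), 79--95.

\bibitem{Sim} J.~Simpson, Solved and unsolved problems about abelian squares, arXiv:1802.04481.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Zhao} Y.~Zhao, \emph{Graph Theory and Additive Combinatorics}, Cambridge University Press, 2023.

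\end{thebibliography}

\end{document}
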